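\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsfonts,amssymb,amsthm,amsmath}
\usepackage[margin=3cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\tr}{tr}
\newcommand{\E}{\mathcal{E}}

\title{The Singularities of Cohomogeneity One Quasi-Einstein Metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Let $G/H$ be any homogeneous space of a compact Lie group $G$. We consider $G$-invariant quasi-Einstein metrics, including gradient Ricci solitons, on $G/H\times(0,T]$ which become singular at $t=0$, where $t$ is arc length. We prove that the rate of blow-up is exactly $1/t$, and that no direction in the orbits shrinks faster than linearly. We then show that $t$ times each principal curvature of the orbits converges, and we describe the possible limits. They all lie in $[-1,1]$, which is optimal.
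\end{abstract}

\section{Introduction}
Fix $m\ge 0$ and $\lambda\in\mathbb{R}$. A Riemannian metric $g$ and a function $u$ form a \textit{quasi-Einstein metric} if
\begin{equation}\label{QEE}
Ric(g)+Hess(u)-m\,du\otimes du=\lambda g.
\end{equation}
Solutions with $u$ constant are Einstein metrics, and solutions with $m=0$ are gradient Ricci solitons. When $1/m$ is a positive integer, \eqref{QEE} describes the base of an Einstein warped product \cite{KimKim}.

If a compact group acts with cohomogeneity one and preserves $(g,u)$, then \eqref{QEE} is a system of ODEs in the arc length $t$ normal to the orbits. Its solutions often break down after a finite distance. The best understood breakdown is the smooth collapse of the orbits onto a singular orbit; such solutions are constructed in \cite{EschenburgWang,Buzano,Wink,VerdianiZiller}. For particular orbits, Dancer and Wang found other families of Ricci-flat solutions by Painlev\'e analysis; see, for example, \cite{Painleve}. We are concerned with the behaviour of an \textit{arbitrary} singular solution.

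The closest earlier result is Theorem 2.5 of Buttsworth \cite{Buttsworth}. He introduces a quantity $M(t)$ which controls the solution, and proves that $tM(t)$ is bounded near a singularity at $t=0$. He assumes that $m>0$, that the principal orbit $G/H$ is simply connected, and that its isotropy summands are pairwise inequivalent and of dimension at least two. We are not aware of a later improvement. Our first theorem removes all of these assumptions. It therefore covers Ricci solitons, non-diagonal metrics, and orbits such as $SU(2)$ or circle bundles over flag manifolds. One new difficulty is that such orbits can collapse with bounded curvature, so $M$ is not controlled by curvature. We show that this kind of collapse does not occur at a singularity.

A bound on $tM(t)$ leaves open both the best constant and the possibility that the solution oscillates. In Lorentzian signature, oscillation is the generic behaviour for the vacuum equations with orbit $SU(2)$ \cite{Ringstrom}. Our second theorem shows that in Riemannian signature, $t$ times each principal curvature always converges. The limits have absolute value at most $1$, the value that occurs in a smooth collapse. We do not discuss the Dirichlet problem, which is the other subject of \cite{Buttsworth}.

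The proof in \cite{Buttsworth} is a rescaling argument. Ours is based instead on monotonicity properties of the weighted volume and of the ordered eigenvalues of the orbit metric, and it adapts several known ideas. The algebraic estimates of Section 3 are close in spirit to the gap theorem of B\"ohm, Lafuente and Simon \cite{BLS}, and to the principle that compact homogeneous spaces collapse with bounded curvature only along tori \cite{BWZ,Pediconi}; we prove what we need directly. In Section 5 we apply Bochner's formula across a small singular set, a familiar device for singular spaces with lower Ricci bounds. Section 6 uses Lauret's moment map description of nilsolitons \cite{Lauret} and the finiteness argument of Kirwan and Ness \cite{Kirwan,Ness}. Section 7 contains examples.

\section{Preliminaries and Main Results}
\subsection{Cohomogeneity One Metrics}
Let $H$ be a closed subgroup of a compact Lie group $G$, with $d=\dim G/H\ge1$. Our results are unaffected by passing to a component or a finite cover, so we take $G$ and $H$ to be connected. Fix an Ad$(G)$-invariant inner product $Q$ on $\mathfrak g$, and let $\mathfrak m$ be the orthogonal complement of $\mathfrak h$. We consider solutions of \eqref{QEE} on $G/H\times(0,T]$ with $u=u(t)$ and
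\begin{equation*}
g=dt\otimes dt+g_t,\qquad g_t=Q(A_t\,\cdot\,,\cdot),
\end{equation*}
where $A_t$ is a positive definite Ad$(H)$-equivariant endomorphism of $\mathfrak m$. (The constant factor in front of $dt\otimes dt$ in \cite{Buttsworth} is removed by rescaling $t$.) Denote the eigenvalues of $A_t$ by $x_1\le\dots\le x_d$, and put $x_i=e^{2y_i}$.

Let $L=\frac12A^{-1}A'$ be the shape operator of the orbits, $r$ their Ricci endomorphism, and $S=\tr r$. Norms of tensors are taken with respect to $g_t$. Set
\begin{equation*}
w=-u',\qquad \xi=\tr L+w,\qquad \Lambda^2=|L|^2+mw^2,\qquad \Theta=e^{-u}\sqrt{\det A}.
\end{equation*}
Thus $\Theta$ is the weighted volume of the orbits up to a constant factor, and $\Theta'=\xi\Theta$. The normal and tangential components of \eqref{QEE} are (cf.\ \cite{DancerWang,Buttsworth})
\begin{equation}\label{ODE}
\xi'=-\Lambda^2-\lambda,\qquad L'=-\xi L+r-\lambda I.
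\end{equation}
Let $\mu(X,Y)=[X,Y]_{\mathfrak m}$ for $X,Y\in\mathfrak m$, and let $|\mu|^2$ be the sum of the squares of its components in a $g_t$-orthonormal basis. Define $R$ and $M>0$ by
\begin{equation*}
R=\tr A^{-1}+|\mu|^2,\qquad M^2=\xi^2+|L|^2+R.
\end{equation*}
When the isotropy summands are inequivalent, the functions called $R$ and $M$ in \cite{Buttsworth} are bounded by constant multiples of ours.

\subsection{Singular Solutions}
We call $(g,u)$ \textit{singular} if it has no smooth extension to $G/H\times[0,T]$. As in \cite{Buttsworth}, this includes smooth collapse onto a singular orbit. The results below hold for every $G/H$ as above, every $m\ge0$ and every $\lambda\in\mathbb R$.

\begin{theorem}\label{RATE}
If $(g,u)$ is singular, then there are constants $c,C>0$ such that
\begin{equation*}
g_t\ge c\,t^2Q\qquad\text{and}\qquad c\le tM(t)\le C\qquad\text{for all }t\in(0,T].
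\end{equation*}
\end{theorem}

The proof is given in Section 4. For the second result, let $\kappa_1\le\dots\le\kappa_d$ be the eigenvalues of $L$. We write $f_1\asymp f_2$ if $f_1/f_2$ lies between two positive constants.

\begin{theorem}\label{ASYM}
If $(g,u)$ is singular, then the finite limits
\begin{equation*}
p_0=\lim_{t\to0}tw,\qquad p_i=\lim_{t\to0}t\kappa_i\quad(1\le i\le d),\qquad \eta=\lim_{t\to0}t\xi
\end{equation*}
exist, and
\begin{equation}\label{KAS}
\eta=p_0+\sum_{i=1}^dp_i=mp_0^2+\sum_{i=1}^dp_i^2>0.
\end{equation}
The limit $\Theta'(0)=\lim_{t\to0}\Theta'(t)$ exists in $[0,\infty]$, and there are three cases.

(i) If $\Theta'(0)=0$, then $\eta>1$. There is an integer $q\ne1$ such that $q$ of the numbers $p_1,\dots,p_d$ equal $1$ and the others vanish. We have $x_i\asymp t^2$ for $i\le q$, and $x_i$ has a positive finite limit for $i>q$. Either $p_0=0$, or $m>0$ and $p_0=1/m$.

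(ii) If $0<\Theta'(0)<\infty$, then $\eta=1$.

(iii) If $\Theta'(0)=\infty$, then $\eta\le1$, and $(p_0,\dots,p_d)$ belongs to a finite set which depends only on $d$ and $m$.
\end{theorem}

We call the singularities in (i) \textit{conical}. In (ii), the identities \eqref{KAS} are the Kasner relations. Theorem \ref{ASYM} is proved in Sections 5 and 6. Since \eqref{KAS} gives $\sum_{i\ge1}p_i^2\le1$ in cases (ii) and (iii), we obtain the following.

\begin{cor}\label{SHARP}
Every singular solution satisfies
\begin{equation*}
\lim_{t\to0}t\max_i|\kappa_i|\le1,\qquad \lim_{t\to0}t^2\tr(L^2)\le d,\qquad
\lim_{t\to0}t\xi\le\begin{cases}d+1/m&\text{if }m>0,\\ d&\text{if }m=0.\end{cases}
\end{equation*}
\end{cor}

Section 7 shows that these bounds are attained for all $d\ge2$ and $m\ge0$, that all three cases of Theorem \ref{ASYM} occur, and that the constants in Theorem \ref{RATE} must depend on the solution.

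\section{The Ricci Curvature of the Orbits}
In this section we consider a single invariant metric $Q(A\,\cdot\,,\cdot)$, and constants depend only on $G/H$ and $Q$. For a symmetric endomorphism $Y$, put
$$\pi(Y)\mu=Y\mu(\cdot,\cdot)-\mu(Y\cdot,\cdot)-\mu(\cdot,Y\cdot).$$
The operator $\pi(Y)$ is self-adjoint. Let $b$ be the endomorphism of $\mathfrak m$ which represents $-\frac12$ times the Killing form, so that $0\le b\le CA^{-1}$. By Corollary 7.38 of \cite{Besse},
\begin{equation}\label{RIC}
\langle r,Y\rangle=\tfrac14\langle\pi(Y)\mu,\mu\rangle+\langle b,Y\rangle,\qquad S=\tr b-\tfrac14|\mu|^2.
\end{equation}
In particular, $|r|\le CR$.

Let $e_1,\dots,e_d$ be a $Q$-orthonormal basis with $Ae_i=x_ie_i$. The numbers $\gamma_{ijk}=Q([e_i,e_j],e_k)^2$ are symmetric in their indices, and vanish if two indices agree. Put $\omega_i=\sum_\alpha|[h_\alpha,e_i]|_Q^2$, where $(h_\alpha)$ is a $Q$-orthonormal basis of $\mathfrak h$. The Killing form takes the value $-2\omega_i-\sum_{j,k}\gamma_{ijk}$ on $(e_i,e_i)$, so by \eqref{RIC} the diagonal entries of $r$ are
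\begin{equation}\label{RI}
r_i=\frac{\omega_i}{x_i}+\sum_{j<k}\gamma_{ijk}\frac{x_i^2-(x_j-x_k)^2}{2x_ix_jx_k}.
\end{equation}
We compare them with the non-negative quantity
\begin{equation*}
\E=\sum_i\frac{\omega_i}{x_i}+\sum_{i<j<k}\gamma_{ijk}\frac{x_k^2-(x_j-x_i)^2}{2x_ix_jx_k}.
\end{equation*}

\begin{lemma}\label{ALG}
The following estimates hold.

(i) $\sum_i|r_i|\le3\E$ and $\sum_i2^ir_i\ge\E$. Also $\sum_{i\ge l}2^ir_i\ge0$ for every $l$.

(ii) $S\le C/x_2$ if $d\ge2$, and $S=0$ if $d=1$.
\end{lemma}
\begin{proof}
Fix $i<j<k$, and let $a_i=x_j+x_k-x_i$, $a_j=x_i+x_k-x_j$ and $a_k=x_i+x_j-x_k$. Then $a_i\ge a_j\ge|a_k|$. Up to the common factor $\gamma_{ijk}/(2x_ix_jx_k)$, this triple contributes $a_ja_k$ to $r_i$, $a_ia_k$ to $r_j$, and $a_ia_j$ to both $r_k$ and $\E$. The first two contributions are at most $a_ia_j$ in absolute value. Since $2^k-2^j-2^i\ge1$, we obtain (i).

The three contributions add up to $4x_ix_j-a_k^2$, so the triple contributes at most $2\gamma_{ijk}/x_k$ to $S$. If $x_1$ is a simple eigenvalue, then $\mathfrak h$ acts trivially on its eigenline, and $\omega_1=0$. This proves (ii).
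\end{proof}

The next lemma says that a collapsed direction carries almost no positive Ricci curvature.

\begin{lemma}\label{COLL}
For every $\epsilon>0$ there is an $\epsilon'>0$ such that $x_1|r|\le\epsilon'$ implies $r_1\le\epsilon\E$.
\end{lemma}
\begin{proof}
Otherwise, after scaling, there is a sequence of metrics with $x_1=1$, $|r|\to0$ and $r_1>\epsilon\E$. By Lemma \ref{ALG}, $0<\E\to0$. Pass to a subsequence along which $e_i\to\bar e_i$, the $x_i$ with $i\le l$ are bounded, and the other $x_i$ tend to infinity. For $i<j<k$, the inequality $a_i\ge x_k$ gives
\begin{equation}\label{GAM}
\gamma_{ijk}(x_k-x_j+x_i)\le2x_ix_j\E.
\end{equation}
Thus $\gamma_{ijk}=O(\E)$ if $k\le l$, and $\gamma_{ijk}=o(\E)$ if $j\le l<k$. The span of $e_1,\dots,e_l$ is eventually $\mathfrak h$-invariant, and the Casimir operator $-\sum_\alpha\mathrm{ad}(h_\alpha)^2$ has trace $\sum_{i\le l}\omega_i\to0$ on it. The Casimir operator has only finitely many eigenvalues, so $\mathfrak h$ eventually acts trivially on this span. Then $\omega_1=0$, and $[e_i,e_j]_{\mathfrak h}=0$ for $i,j\le l$.

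It follows that $\mathfrak t=\mathrm{span}(\bar e_1,\dots,\bar e_l)$ is abelian. Along a further subsequence, $\E^{-1/2}[e_i,e_j]\to\beta(\bar e_i,\bar e_j)$ for $i,j\le l$, where $\beta:\mathfrak t\times\mathfrak t\to\mathfrak t$ is bilinear. We claim that $\beta=0$. Regard $\mathfrak g$ as an algebra of skew-Hermitian matrices. The identity $\tr(Y^{n-1}[X,Y])=0$ gives, in the limit, $\tr(Y^{n-1}\beta(X,Y))=0$ for all $X,Y\in\mathfrak t$ and $n\ge1$. So the spectrum of $Y$ is constant along the flow $\dot Y=\beta(X,Y)$ on $\mathfrak t$. The elements of $\mathfrak t$ are simultaneously diagonalisable, so $Y$ itself is constant, and the claim follows.

Therefore $\gamma_{ijk}=o(\E)$ for $k\le l$. For $1<j<k$ with $k>l$, \eqref{GAM} gives $\gamma_{1jk}/(2x_jx_k)\le\E/x_k=o(\E)$. By \eqref{RI}, $r_1\le\sum_{1<j<k}\gamma_{1jk}/(2x_jx_k)=o(\E)$, which is a contradiction.
\end{proof}

\section{The Rate of Blow-up}
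In this section we prove Theorem \ref{RATE}. From now on $(g,u)$ is a fixed singular solution, and $c,C$ are positive constants which may depend on it. Our estimates are trivial on compact subintervals of $(0,T]$, so we are free to decrease $T$; we always assume $T<\frac12$. We say that a non-negative function $f$ is \textit{almost increasing} if $f(s)\le Cf(t)$ whenever $s\le t$.

We write tensors in a $g_t$-orthonormal frame $(E_a)$ of $\mathfrak m$ with $E_a'=-LE_a$. In this frame \eqref{ODE} keeps its form, and
$$\mu'=\pi(L)\mu,\qquad b'=-Lb-bL,\qquad (A^{-1})'=-LA^{-1}-A^{-1}L.$$
With \eqref{RIC}, this gives
\begin{equation}\label{EVOL}
S'=-2\langle r,L\rangle,\qquad |R'|+|r'|\le C|L|R.
\end{equation}
Define $\sigma=w'+\xi w$. From \eqref{ODE} and its trace we obtain
\begin{gather}
\sigma=\xi^2-\Lambda^2-S+(d-1)\lambda,\label{CON}\\
(\Theta L)'=\Theta(r-\lambda I),\qquad(\Theta w)'=\Theta\sigma,\qquad\Theta''=\Theta(S+\sigma-d\lambda).\label{FLUX}
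\end{gather}
Differentiating \eqref{CON} yields $\sigma'=2u'(\lambda+m\sigma)$, which is the known conservation law (cf.\ \cite{KimKim,DancerWang}). If $m=0$, then $\sigma-2\lambda u$ is constant, and we set $\sigma_0=0$. If $m>0$, then $\sigma_0=\sigma+\lambda/m$ is a constant multiple of $e^{2mu}$. In both cases $\sigma_0$ has a fixed sign and $\sigma_0'=-2mw\sigma_0$.

\begin{lemma}\label{FIRST}
We have $\xi\to+\infty$ as $t\to0$. After decreasing $T$,
\begin{gather}
0<\xi\le\frac Ct,\qquad\int_t^T(|L|^2+w^2)\le\frac Ct,\qquad|\sigma-\sigma_0|\le C|\log t|,\label{B1}\\
|\sigma|\le\frac C{t^2},\qquad R\le\frac C{x_1}+\frac C{t^2}.\label{B2}
\end{gather}
Moreover, $\Theta$, $g_t$, $x_i$, $R$ and $\sigma_0$ change by at most a uniformly bounded factor on each interval $[t,2t]$.
\end{lemma}
We refer to the last assertion as \textit{doubling}.
\begin{proof}
The function $\xi+\lambda t$ is non-increasing. If it is bounded, then $\int_0^T|L|^2<\infty$, so $A_t$ has a positive definite limit. Then $r$ is bounded, $L$ is bounded by \eqref{ODE}, and the solution extends. Hence $\xi\to+\infty$, and we can assume that $\xi>0$.

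If $m>0$, then $\Lambda^2\ge\xi^2/(d+1/m)$. So $(1/\xi)'\ge c$ near $0$, and $\xi\le C/t$. If $m=0$, take $T$ with $4|\lambda|T^2\le1$, and put $\zeta=\xi+|w|$ and $Z(t)=\int_t^T\zeta$. Since $|L|^2\ge(\xi-|w|)^2/d$ and $|\sigma|\le C+2|\lambda|Z$, we have almost everywhere
\begin{equation*}
\zeta'\le-|L|^2-\xi|w|+|\sigma|+|\lambda|\le-\frac{\zeta^2}{4d}+C+2|\lambda|Z.
\end{equation*}
Dropping the negative term and integrating twice gives $Z\le T\zeta+T^2(C+2|\lambda|Z)$, so $Z\le C(1+\zeta)$. As $\zeta\to\infty$, it follows that $\zeta'\le-\zeta^2/(8d)$ near $0$. Hence $\zeta\le C/t$ and $|u|\le C|\log t|$. In both cases, integrating the first equation of \eqref{ODE} completes the proof of \eqref{B1}.

By \eqref{B1}, $\int_t^{2t}(\xi+|L|+|w|)\le C$, and doubling follows from \eqref{EVOL} and the definitions. Also, $[t,\frac43t]$ and $[\frac53t,2t]$ each contain a point where $|L|+|w|\le C/t$. Integrating $(\Theta w)'=\Theta\sigma$ between two such points gives $|\sigma_0(t)|\le C/t^2$. At either point, \eqref{CON} now gives $|S|\le C/t^2$, so $|\mu|^2=4(\tr b-S)\le C/x_1+C/t^2$. Doubling then yields \eqref{B2}.
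\end{proof}

The system \eqref{ODE} is analytic. By Rellich's theorem \cite[Chapter II, \S6]{Kato}, the eigenvalues of $A_t$ and a $Q$-orthonormal basis of eigenvectors can be chosen analytically in $t$. After ordering, $y_i(t)$ and $e_i(t)$ are therefore analytic outside a discrete set of times, at which we use limits from the right. Let $L_{ij}$ be the entries of $L$ in the $g_t$-orthonormal basis $e^{-y_i}e_i$, so that $y_i'=L_{ii}$. Let $\Pi_j$ be the orthogonal projection onto $\mathrm{span}(e_1,\dots,e_j)$, and put
$$\Phi_j=\sum_{i\ge j}2^iy_i,\qquad\Phi=\Phi_1.$$

\begin{lemma}\label{CONV}
In the sense of measures,
\begin{equation*}
(\Theta\Phi_j')'\ge-C\Theta,\qquad(\Theta\Phi')'\ge\Theta(\E-C),\qquad(\Theta y_1')'\le\Theta(r_1+C).
\end{equation*}
\end{lemma}
\begin{proof}
Apply the second variation formula for eigenvalues to $A'=2AL$ and $A''=2AL'+4AL^2$. Away from the exceptional times, this gives
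\begin{equation*}
y_i''+\xi y_i'=r_i-\lambda+2\sum_{j:\,x_j\ne x_i}L_{ij}^2\,\frac{x_i+x_j}{x_i-x_j}.
\end{equation*}
If $\psi_1\le\dots\le\psi_d$, then the last terms make a non-negative contribution to $\sum\psi_i(y_i''+\xi y_i')$. By the rearrangement inequality, $\sum\psi_iy_i$ is a maximum of finitely many analytic functions, so its derivative can only jump upwards. Hence $(\Theta\sum\psi_iy_i')'\ge\Theta\sum\psi_i(r_i-\lambda)$. Apply this to the coefficients of $\Phi_j$, using Lemma \ref{ALG}, and to $\psi=(-1,0,\dots,0)$.
\end{proof}

Since $t\Lambda^2=\xi-(t\xi)'-\lambda t$ and $t\xi$ is bounded, we have, uniformly in $s\le t$,
\begin{equation}\label{VIR}
\int_s^t\tau\Lambda^2\,d\tau=\log\frac{\Theta(t)}{\Theta(s)}+O(1).
\end{equation}
Expanding the square, we deduce that
\begin{equation}\label{VIR1}
\int_s^t\left(|\tau L-\Pi_1|^2+m\tau^2w^2\right)\frac{d\tau}\tau=\log\frac{t\Theta(t)}{x_1(t)}-\log\frac{s\Theta(s)}{x_1(s)}+O(1).
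\end{equation}

\begin{lemma}\label{TRI}
The functions $t\Theta/x_1$ and $t^m\Theta|\sigma_0|$ are almost increasing, and
\begin{equation}\label{SPLUS}
\Theta(s)S(s)\le C\left(\frac ts\right)^{1/2}\frac{\Theta(t)}{x_1(t)}\qquad\text{for }s\le t.
\end{equation}
Furthermore, $\int_0^T\Theta\sigma_+<\infty$, and $\Theta'(0)$ exists in $[0,\infty]$.
\end{lemma}
\begin{proof}
The first claim follows from \eqref{VIR1}. The second follows from \eqref{VIR} and $2mw\le m/t+t\Lambda^2$. If $d\ge2$, then $(y_1+y_2)'\le\sqrt2\Lambda\le\frac1{2t}+t\Lambda^2$, so $t^{1/2}\Theta e^{-y_1-y_2}$ is also almost increasing. As $1/x_2\le e^{-y_1-y_2}\le1/x_1$, Lemma \ref{ALG} gives \eqref{SPLUS}. In particular, $\Theta S_+$ is integrable.

Suppose that $\int_0^T\Theta\sigma_+=\infty$. The function $\Theta$ is bounded, so $\sigma_0>0$ by \eqref{B1}, and $\Theta w\to-\infty$ by \eqref{FLUX}. Then $u'>0$ near $0$, so $u$ is bounded above and $\sigma$ is bounded, a contradiction. By \eqref{FLUX}, the positive part of $\Theta''$ is therefore integrable, and the positive function $\Theta'$ has a limit in $[0,\infty]$.
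\end{proof}

If $\Theta'(0)>0$, then $\Theta\ge ct$, and Lemma \ref{TRI} gives $x_1\ge ct\Theta\ge ct^2$. The next two lemmas reach the same conclusion when $\Theta'(0)=0$. We write $f=\Theta/t$.

\begin{lemma}\label{ZERO}
Suppose that $\Theta'(0)=0$. Then $\Phi_j'\ge-Ct$ for all $j$, and
\begin{equation}\label{INT}
\Theta w=\int_0^t\Theta\sigma,\qquad\Theta\tr L=\int_0^t\Theta(S-d\lambda),\qquad\int_0^t\Theta\E\le Cf(t).
\end{equation}
Moreover, $f$ is almost increasing.
\end{lemma}
\begin{proof}
Since $\Theta=\Theta'/\xi\to0$, we have $\Theta=o(t)$. By \eqref{B1}, $\Theta(|L|+|w|)\to0$ along some sequence of times tending to $0$. Integrate Lemma \ref{CONV} and \eqref{FLUX} from these times. As $\Theta$ is increasing, we obtain $\Phi_j'\ge-Ct$ and $\int_0^t\Theta\E\le\Theta\Phi'+Ct\Theta$, together with the two identities in \eqref{INT}. The integrals converge absolutely, because $|S|\le3\E$ and $\sigma_0$ has a fixed sign. For the same reason, $\int_0^t\Theta|\sigma|\le\Theta|w|+C\Theta$.

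The increasing function $\Psi(t)=\int_0^t\Theta(\E+|\sigma|+1)$ thus satisfies $\Psi\le C\Theta(|L|+|w|+1)$. Evaluating this at a point of $[t,2t]$ where $|L|+|w|\le C/t$ gives $\Psi\le Cf$. Conversely, $\Theta'\le C\Psi$ by \eqref{FLUX}, so $f\le C\Psi$. Hence $f\asymp\Psi$.
\end{proof}

\begin{lemma}\label{NONC}
If $\Theta'(0)=0$, then $x_1\ge ct^2$.
\end{lemma}
\begin{proof}
Put $z=y_1-\log t$. We first show that $z(t_n)\to-\infty$ implies $x_1(t_n)|r(t_n)|\to0$. By Lemma \ref{FIRST}, $x_1(t_n)R$ is bounded on $[t_n,2t_n]$. So by \eqref{EVOL} and \eqref{B1}, the matrix functions $\tau\mapsto x_1(t_n)r(t_n\tau)$ are bounded on $[1,2]$, and their derivatives are bounded in $L^2$. They tend to $0$ as distributions, because $r=L'+\xi L+\lambda I$, the functions $t_nL(t_n\tau)$ are bounded in $L^2$, and $x_1(t_n)/t_n^2\to0$. By the Arzel\`a--Ascoli theorem, they tend to $0$ uniformly. Lemma \ref{COLL} now shows that for each $\epsilon>0$ there is an $a$ such that $r_1\le\epsilon\E$ wherever $z\le-a$.

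Suppose that $z\le-a$ on $[s,t]$, and that $|L(s)|\le C/s$, with $C$ fixed by \eqref{B1} so that every interval $[\tau,2\tau]$ contains a point with this last property. Lemma \ref{CONV} and \eqref{INT} give, for $\tau\in[s,t]$,
\begin{equation*}
\tau y_1'(\tau)\le C_1\left(\frac{f(s)}{f(\tau)}+\epsilon+\tau^2\right),
\end{equation*}
where $C_1\ge1$ is independent of $\epsilon$, $a$, $s$ and $t$. Fix $\epsilon$ and $T_1\le T$ with $C_1(\epsilon+T_1^2)\le\frac12$, and increase $a$ so that $z>-a$ on $[T_1,T]$. Then $z'(\tau)\le0$ whenever $f(\tau)\ge2C_1f(s)$. On the other hand, $fe^{-2z}=t\Theta/x_1$ is almost increasing. So there is a constant $B\ge0$, independent of $s$ and $t$, such that $z(\tau)\le z(s)+B$ whenever $f(\tau)\le2C_1f(s)$. By considering the last such $\tau$ in $[s,t]$, we see that $z(t)\le z(s)+B$.

If $z$ is not bounded below, doubling lets us choose $s$ with $|L(s)|\le C/s$ and $z(s)<-a-B$. Taking $t$ to be the first later time at which $z=-a$ gives a contradiction.
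\end{proof}

\begin{proof}[Proof of Theorem \ref{RATE}]
We have shown that $x_1\ge ct^2$ in every case. By \eqref{B2}, $R\le C/t^2$, and so $|S|\le C/t^2$. Then \eqref{CON} gives $\Lambda^2\le C/t^2$, and hence $M\le C/t$. For the lower bound, \eqref{ODE} and \eqref{EVOL} give $|M'|\le CM^2$ near $0$. Since $M\to\infty$, we conclude that $1/M\le Ct$.
\end{proof}

\begin{remark}\label{LIP}
By Theorem \ref{RATE} and \eqref{B2}, $|(tL)'|+|(tw)'|\le C/t$. So $tw$ and the $t\kappa_i$ are Lipschitz functions of $\log t$. The Euclidean distance between the ordered spectra of two symmetric matrices is at most the distance between the matrices. Consequently, if $\int_t^{2t}|\tau L-\Pi_q|^2\,d\tau/\tau\to0$, then $q$ of the numbers $t\kappa_i$ tend to $1$ and the others tend to $0$.
\end{remark}

\section{Conical Singularities}
In this section we assume that $\Theta'(0)=0$, and prove part (i) of Theorem \ref{ASYM}. The main task is to show that every eigenvalue $x_i$ which tends to zero is of order $t^2$. We begin by improving Lemma \ref{ZERO}.

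\begin{lemma}\label{DECAY}
There is a $\delta>0$ such that $f(s)\le C(s/t)^\delta f(t)$ for $s\le t$.
\end{lemma}
\begin{proof}
Let $s\le t$. Lemma \ref{ZERO} gives $\Theta(s)\le Csf(t)$. By \eqref{SPLUS}, \eqref{INT} and $x_1\ge ct^2$,
$$\Theta(s)\tr L(s)\le C(s/t)^{1/2}f(t).$$
If $m<1$, then Lemma \ref{TRI} and \eqref{B2} give $\Theta(s)|\sigma_0(s)|\le C(t/s)^m\Theta(t)/t^2$. So $\Theta(s)w(s)\le C(s/t)^{1-m}f(t)$ by \eqref{INT}. If $m\ge1$, then $\xi^2-\Lambda^2\le\xi^2-w^2\le2\xi\tr L$, and so
$$\Theta''(s)\le(2\xi\Theta\tr L+|\lambda|\Theta)(s)\le Cs^{-1}(s/t)^{1/2}f(t).$$
In either case, $\Theta'(s)\le C(s/t)^\delta f(t)$ for some $\delta>0$. Integrating in $s$ proves the lemma.
\end{proof}

\begin{lemma}\label{SPLIT}
(i) There is a $q\in\{0,\dots,d\}$ such that $y_i\to-\infty$ for $i\le q$, and $y_i$ has a finite limit for $i>q$.

(ii) Either $u$ and $w$ are bounded, or $m>0$, $u\to+\infty$ and $\liminf_{t\to0}e^{-mu}/t<\infty$.

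(iii) If $q\ne0$, then $q\ge2$ and $\liminf_{t\to0}\Theta/t^2<\infty$.
\end{lemma}
\begin{proof}
By Lemma \ref{ZERO}, each $\Phi_j$ has a limit in $[-\infty,\infty)$. Downward induction on $j$ gives (i).

For the other parts we use the following observation. Suppose that $\Theta\varphi'\le\int_0^t\Theta h$, where $0\le h\le C(e^{-2\varphi}+|\log t|)$ and $t^2h\to0$. Then $\varphi$ is bounded below. Indeed, Lemma \ref{DECAY} gives $t\varphi'\le C\int_0^t(s/t)^\delta sh(s)\,ds\to0$. Therefore $h\le Ct^{-1/2}$, and then $\varphi'\le\int_0^th\le C$.

If $u$ is bounded above, then $|\sigma|\le C|\log t|$, so $w$ and $u$ are bounded by \eqref{INT}. If $\sigma_0\le0$, then \eqref{INT} gives $w\le C$, so $u$ is bounded above. In the remaining case, $m>0$, $\sigma_0>0$ and $w\ge-C$, and so $u\to+\infty$. The observation with $\varphi=-mu$ and $h=m\sigma_+$ shows that $t^2e^{2mu}$ does not tend to $0$. This proves (ii).

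Now let $q\ne0$, so that $\varphi=\sum y_i\to-\infty$. All the $y_i$ are bounded above, so $S\le Ce^{-2\varphi}$ by Lemma \ref{ALG}. The observation with $h=S_++d|\lambda|$ shows that $\limsup t^2S>0$. Hence $d\ge2$ and $\liminf x_2/t^2<\infty$. Since $\Theta\le Ce^{y_1+y_2}\le Cx_2$, we obtain (iii).
\end{proof}

We now bring in harmonic functions. Identify complex functions on $G/H$ with right $H$-invariant functions on $G$, let $\mathfrak g$ act by left-invariant vector fields, and let $\|\cdot\|$ be the $L^2$ norm for Haar measure. We call a smooth function \textit{finite} if its left translates span a finite-dimensional space. The gradient of $\phi$ with respect to $g_t$ satisfies $\|\nabla^t\phi\|^2=\sum_i\|e_i(t)\phi\|^2/x_i(t)$.

\begin{lemma}\label{HARM}
Suppose that $q\ne0$. For every $t_0$ with $2|\lambda|t_0^2\le1$, every $\theta\in(0,\frac12)$ and every finite function $\phi_*$ on $G/H$, there is a finite function $\phi_0$ such that $\|e_q(t)\phi_0\|\to0$ as $t\to0$, and
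\begin{equation*}
\|\phi_0-\phi_*\|^2\le C\theta^\delta\|\phi_*\|^2+C_\theta\,t_0^2\|\nabla^{t_0}\phi_*\|^2.
\end{equation*}
The constants are independent of $t_0$ and $\phi_*$, and $C$ is independent of $\theta$.
\end{lemma}
\begin{proof}
Let $V$ be a finite sum of isotypic components of $L^2(G/H)$ which contains $\phi_*$. It is finite-dimensional and is preserved by the Laplacians $\Delta_t$ of the metrics $g_t$. A path $\phi(t)$ in $V$ is a function on part of $G/H\times(0,T]$, and its weighted Laplacian is
$$\Delta_u\phi=\Delta\phi-g(\nabla u,\nabla\phi)=\phi''+\xi\phi'+\Delta_t\phi.$$
Define $F\ge0$ by $F^2=\|\phi'\|^2+\|\nabla^t\phi\|^2$.

For $\epsilon<\theta t_0$, minimise $\int_\epsilon^{t_0}\Theta F^2$ over paths with $\phi(\epsilon)=0$ and $\phi(t_0)=\phi_*$. The minimiser solves the linear ODE $\Delta_u\phi=0$, so $\Theta(\|\phi\|^2)'=2\int_\epsilon^t\Theta F^2$. In particular, $\|\phi\|\le\|\phi_*\|$. Compare it with the path which vanishes up to time $\theta t_0$, equals $\phi_*$ from time $2\theta t_0$, and is linear in between. By Lemma \ref{DECAY} and doubling, the minimum is at most $f(t_0)D$, where $D$ has the form of the right-hand side in the statement. Letting $\epsilon\to0$ along a subsequence, we obtain a solution of $\Delta_u\phi=0$ on $(0,t_0]$ with $\phi(t_0)=\phi_*$ and
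\begin{equation}\label{EN}
\int_0^{t_0}\Theta F^2\le f(t_0)D,\qquad\int_0^{t_0}\frac1{\Theta(t)}\left(\int_0^t\Theta F^2\right)dt<\infty.
\end{equation}
The second estimate and doubling imply that $t\int_t^{2t}F^2\to0$.

If $F$ vanishes at some time, then $\phi$ is constant and we can take $\phi_0=\phi_*$. So assume that $F>0$. By \eqref{QEE}, $Ric(g)+Hess(u)\ge\lambda g$, and Bochner's formula gives
$$\tfrac12\Delta_u|\nabla\phi|^2\ge|\nabla^2\phi|^2+\lambda|\nabla\phi|^2.$$
Integrating over $G/H$ and using $|F'|\le\|\nabla^2\phi\|$, we find that $(\Theta F')'\ge\lambda\Theta F$. The function $\rho=1-|\lambda|t^2$ takes values in $[\frac12,1]$ and satisfies $(\Theta\rho')'\le-|\lambda|\Theta\rho$. Therefore $\Theta\rho^2(F/\rho)'$ is non-decreasing. If it were negative at some time, then for all small $t$ we would have
$$F(t)\ge c\int_t^{2t}\frac1\Theta\ge\frac{ct}{\Theta(t)}.$$
By (iii) of Lemma \ref{SPLIT} and doubling, this contradicts $t\int_t^{2t}F^2\to0$. So $F/\rho$ is non-decreasing, and $F(s)\le2F(t)$ for $s\le t$.

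It follows from \eqref{EN} that $\int_0^{t_0}F^2\le5\int_{t_0/2}^{t_0}F^2\le CD/t_0$. Hence $\phi_0=\lim_{t\to0}\phi(t)$ exists in $V$, and $\|\phi_0-\phi_*\|^2\le CD$. Finally, $F$ is bounded, so $\|e_q(t)\phi(t)\|\le\sqrt{x_q}\,F\to0$. Since $V$ is finite-dimensional, $\|e_q(t)\phi_0\|\to0$ as well.
\end{proof}

\begin{lemma}\label{UPPER}
If $q\ne0$, then $x_q\le Ct^2$.
\end{lemma}
\begin{proof}
Otherwise there are $t_n\to0$ and $l<q$ such that $e_i(t_n)\to\bar e_i$, the ratio $x_i(t_n)/t_n^2$ is bounded for $i\le l$, and it tends to infinity for $i>l$. Theorem \ref{RATE} gives $\gamma_{ijk}\,x_k/(x_ix_j)\le|\mu|^2\le C/t^2$, so $\gamma_{ijk}(t_n)\to0$ when $i,j\le l<k$. Therefore $\mathfrak k=\mathfrak h\oplus\mathrm{span}(\bar e_1,\dots,\bar e_l)$ is a subalgebra. It does not contain $X=\bar e_q$.

Let $\mathcal N\subset L^2(G)$ be the closed subspace of functions invariant under the flow of $X$. Every function $\phi_0$ provided by Lemma \ref{HARM} lies in $\mathcal N$. Take $t_0=t_n$, let $n\to\infty$, and use $x_1\ge ct^2$. For every finite function $\phi$ on $G/H$ and every $\theta\in(0,\frac12)$, we obtain
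\begin{equation}\label{DIST}
\mathrm{dist}(\phi,\mathcal N)^2\le C\theta^\delta\|\phi\|^2+C_\theta\sum_{i\le l}\|\bar e_i\phi\|^2.
\end{equation}
Let $K$ be the closure of the connected subgroup with Lie algebra $\mathfrak k$, and let $\bar{\mathfrak k}$ be its Lie algebra.

\textbf{Case 1}: $X\notin\bar{\mathfrak k}$. By the Peter--Weyl theorem, there is a finite right $K$-invariant function $\phi$ with $X\phi\ne0$. Letting $\theta\to0$ in \eqref{DIST} gives $\phi\in\mathcal N$, a contradiction.

\textbf{Case 2}: $X\in\bar{\mathfrak k}$. Taking the closure of a connected subgroup does not change its derived algebra, so $[\bar{\mathfrak k},\bar{\mathfrak k}]\subset\mathfrak k$. Choose a linear functional $\alpha$ on $\bar{\mathfrak k}$ which vanishes on $\mathfrak k$ and has $\alpha(X)=1$. It descends to the Lie algebra of the torus $K/(H[K,K])$. By Dirichlet's approximation theorem, positive integer multiples of $\alpha$ come arbitrarily close to the weight lattice of this torus. So there are characters $\chi$ of $K$, trivial on $H$, with $d\chi(X)\ne0$ and with $d\chi|_{\mathfrak k}$ arbitrarily small. By the Peter--Weyl theorem, there is a finite function $\phi\ne0$ with $\phi(ak)=\chi(k)\phi(a)$ for $a\in G$ and $k\in K$. As $X\phi=d\chi(X)\phi$, this function is orthogonal to $\mathcal N$. Then \eqref{DIST} reads
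$$1\le C\theta^\delta+C_\theta\sum_{i\le l}|d\chi(\bar e_i)|^2.$$
Choosing first $\theta$ and then $\chi$ gives a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ASYM} when $\Theta'(0)=0$]
We now know that $x_i\asymp t^2$ for $i\le q$, so $\log\Theta=q\log t-u+O(1)$. Define $p_0=0$ in the first alternative of Lemma \ref{SPLIT} (ii), and $p_0=1/m$ in the second. Expanding the squares and using \eqref{VIR}, we find that
\begin{equation*}
\int_s^T\left(|tL-\Pi_q|^2+m(tw-p_0)^2\right)\frac{dt}t=(1-2mp_0)u(s)-mp_0^2\log s+O(1).
\end{equation*}
The right-hand side is bounded if $p_0=0$. If $p_0=1/m$, it equals $\frac1m\log(e^{-mu(s)}/s)+O(1)$, which is bounded above along a sequence $s\to0$. So the integral over $(0,T]$ is finite. By Remark \ref{LIP}, the $t\kappa_i$ have the stated limits, and $tw\to p_0$ if $m>0$. If $m=0$, then $w$ is bounded, so again $tw\to p_0$. Thus $\eta=q+p_0$, and $\eta\ge1+\delta$ by Lemma \ref{DECAY}. The identities \eqref{KAS} follow from the definition of $\xi$ and the first equation of \eqref{ODE}.
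\end{proof}

\section{The Remaining Singularities}
In this section we complete the proof of Theorem \ref{ASYM}. As above, the identities \eqref{KAS} are automatic once the limits exist.

\subsection{Kasner Singularities}
\begin{proof}[Proof of Theorem \ref{ASYM} when $0<\Theta'(0)<\infty$]
Since $\xi\to\infty$, we have $\Theta\to0$. So $\Theta/t\to\Theta'(0)$ and $t\xi\to1$. By Theorem \ref{RATE}, $\Theta L$ and $\Theta w$ are bounded. Lemma \ref{CONV} then shows that $\Theta\E$ is integrable. Since $\sigma_0$ has a fixed sign, \eqref{FLUX} shows that $\Theta|\sigma|$ is integrable, and so $tw$ converges. The bounded function $\Theta y_1'$ satisfies $(\Theta y_1')'\le\Theta(3\E+C)$, so it converges too. Let $p=\lim ty_1'$.

\textbf{Case 1}: $p<1$. Then $\Theta/x_1$ is integrable. By \eqref{RIC}, $R\le C(1/x_1+\E)$, so $\Theta|r|$ is integrable. By \eqref{FLUX}, the matrix $\Theta L$ converges, and hence so does $tL$.

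\textbf{Case 2}: $p\ge1$. From $t\Lambda^2=\xi-(t\xi)'-\lambda t$ and $t\xi\to1$, we get $\int_t^{2t}\tau\Lambda^2\,d\tau\to\log2$. Therefore
\begin{equation*}
\int_t^{2t}|\tau L-\Pi_1|^2\frac{d\tau}\tau\le\int_t^{2t}\left(\tau\Lambda^2-2y_1'+\frac1\tau\right)d\tau\longrightarrow(2-2p)\log2\le0,
\end{equation*}
and Remark \ref{LIP} applies.
\end{proof}

\subsection{Singularities with $\Theta'(0)=\infty$}
We first show that, in this case, the Killing form makes a negligible contribution to the curvature. Put $\varepsilon(t)=\tr b+\sigma_++|\log t|$.

\begin{lemma}\label{NEGL}
If $\Theta'(0)=\infty$, then $\xi\ge c/t$, $\Lambda^2\ge\xi^2-o(t^{-2})$ and $\int_0^Tt\varepsilon(t)\,dt<\infty$.
\end{lemma}
\begin{proof}
We have $\Theta/t\to\infty$. By Lemma \ref{TRI}, $t^2/x_1\le Ct/\Theta\to0$ and $\int_0^Tt\sigma_+<\infty$. By doubling, $t^2\sigma_+\to0$. Now \eqref{RIC} and \eqref{CON} give
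$$\xi^2+\tfrac14|\mu|^2\le\Lambda^2+o(t^{-2}).$$
Hence $M^2\le C\Lambda^2+o(t^{-2})$, and Theorem \ref{RATE} yields $\Lambda^2\ge c/t^2$ near $0$. Integrating \eqref{ODE}, we obtain $\xi\ge c/t$.

It remains to show that $t/x_1$ is integrable. By \eqref{FLUX} and Lemma \ref{CONV},
\begin{equation*}
\Theta\xi\le C+\int_t^T\Theta(3\E+\sigma_-),\qquad\int_t^T\Theta\E\le C-\Theta\Phi'.
\end{equation*}
Also, $\int_t^T\Theta\sigma_-$ is bounded if $m=0$, and is at most $C+\Theta w$ if $m>0$. Since $\Theta\xi\to\infty$ and $-t\Phi'\le C|tL-\Pi_1|$, we deduce that
$$c\le t\xi\le C\left(|tL-\Pi_1|+\sqrt m\,t|w|\right)$$
for small $t$. So the expression in brackets in \eqref{VIR1} is bounded below by some $\delta'>0$ near $0$. This gives $x_1\ge ct^{1-\delta'}\Theta\ge ct^{2-\delta'}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ASYM} when $\Theta'(0)=\infty$]
Let $\mathcal S$ be the Euclidean space of pairs $(Y,y)$, with $Y$ a symmetric $d\times d$ matrix and $y\in\mathbb R$. It acts by self-adjoint operators on $\mathcal W=(\wedge^2(\mathbb R^d)^*\otimes\mathbb R^d)\oplus\mathbb R$, through
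$$\varpi(Y,y)(\beta,a)=(\pi(Y)\beta,-\sqrt m\,ya).$$
For $\nu\in\mathcal W\setminus\{0\}$, put $\hat\nu=\nu/|\nu|$, and define the moment map $J(\nu)\in\mathcal S$ by $\langle J(\nu),Z\rangle=\langle\varpi(Z)\hat\nu,\hat\nu\rangle$ for all $Z\in\mathcal S$. Along our solution, set
\begin{equation*}
X=\xi^{-1}(L,\sqrt m\,w),\qquad\nu=\left(\tfrac12\mu,\sqrt{(\sigma_0)_-}\right),\qquad\omega=|\nu|^2/\xi.
\end{equation*}
By Theorem \ref{RATE} and Lemma \ref{NEGL}, $X$ is bounded, $\xi\asymp1/t$ and $\omega\le C\xi$. We have $\nu'=\xi\varpi(X)\nu$, and \eqref{FLUX} gives $\xi^2+\xi'=-|\nu|^2+O(\varepsilon)$. So $(\log\Theta')'=-\omega+O(t\varepsilon)$, and therefore $\int_0^T\omega=\infty$. In particular, $\nu$ is not identically zero; as it solves a linear ODE, it never vanishes. Write $J=J(\nu)$. By \eqref{RIC}, $(r-\lambda I,\sqrt m\,\sigma)=|\nu|^2J+O(\varepsilon)$, and hence
\begin{equation}\label{XEQ}
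X'=\omega(J+X)+O(t\varepsilon).
\end{equation}

Put $N=\varpi(X)\hat\nu-\langle J,X\rangle\hat\nu$. Then $\hat\nu'=\xi N$, and so $\langle J',X\rangle=2\xi|N|^2$. The bounded function $E=\langle J,X\rangle+\frac12|X|^2$ therefore satisfies
\begin{equation*}
E'=\omega|J+X|^2+2\xi|N|^2+O(t\varepsilon).
\end{equation*}
It follows that $\int_0^T\omega\,(|J+X|^2+|N|^2)\,dt<\infty$.

Suppose that $t_n\to0$ and $X(t_n)\to\bar X$. Since $\int_0^T\omega=\infty$, there are $s_n<t_n$ such that $\int_{s_n}^{t_n}\omega\to0$ and $(|J+X|+|N|)(s_n)\to0$. By \eqref{XEQ}, $X(s_n)\to\bar X$. Any limit point $\bar\nu$ of $\hat\nu(s_n)$ then satisfies
\begin{equation*}
J(\bar\nu)=-\bar X,\qquad\varpi(\bar X)\bar\nu=-|\bar X|^2\bar\nu.
\end{equation*}
These are equations of the type that characterise nilsolitons \cite{Lauret}, and we argue as in \cite{Kirwan,Ness}. After an orthogonal change of basis, $\bar X$ lies in the subspace $\mathbb R^{d+1}\subset\mathcal S$ of pairs with $Y$ diagonal. Decompose $\bar\nu=\sum\bar\nu_\alpha$ according to the weights $\alpha\in\mathbb R^{d+1}$ of this subspace on $\mathcal W$. Then $-\bar X=\sum|\bar\nu_\alpha|^2\alpha$, and $\langle\alpha+\bar X,\bar X\rangle=0$ whenever $\bar\nu_\alpha\ne0$. So $-\bar X$ is the point nearest to the origin in the convex hull of the weights that occur. There are finitely many such points, and they depend only on $d$ and $m$.

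The bounded continuous curve $\xi^{-1}(\sqrt m\,w,\kappa_1,\dots,\kappa_d)$ therefore has finitely many limit points as $t\to0$. Its limit set is connected, so it converges, and $w/\xi=1-\sum\kappa_i/\xi$ converges with it. By Lemma \ref{NEGL}, $|\bar X|\ge1$. Finally,
$$(1/\xi)'=|X|^2+\lambda/\xi^2\to|\bar X|^2,$$
so $t\xi\to|\bar X|^{-2}\in(0,1]$. All the limits $p_i$ thus exist, and they are determined by $\bar X$.
\end{proof}

\section{Examples}
The following known solutions, all with $\lambda=0$, show that our results are sharp.

\subsection{Cones}
Let $G/H=\mathbb S^d$ with $d\ge2$, and let $g_{\mathbb S^d}$ be the unit round metric. For $m>0$, take
\begin{equation*}
g=dt\otimes dt+\frac{d-1}{d-1+1/m}\,t^2g_{\mathbb S^d},\qquad u=-\frac1m\log t.
\end{equation*}
Here $L=I/t$ and $\xi=(d+1/m)/t$, and \eqref{ODE} is immediate. For $m=0$, take $\mathbb R^{d+1}\setminus\{0\}$ with $u=0$. These solutions give equality in all three estimates of Corollary \ref{SHARP}.

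\subsection{Torus Orbits}
If $G/H$ is a torus, then
$$g=dt\otimes dt+\sum_{i=1}^da_i^2t^{2p_i}\,d\theta_i\otimes d\theta_i,\qquad u=-p_0\log t$$
is a solution for all $a_i>0$, provided that \eqref{KAS} holds with $\eta=1$. These singularities are of type (ii). Taking $p_d=1$, all other $p_i=0$ and $a_d$ small, we see that the constants in Theorem \ref{RATE} cannot be chosen independently of the solution. For $m>0$, we can also take $p_1=\dots=p_d=0$ and $p_0=1/m$. Then $\Theta\asymp t^{1/m}$, so the singularity is of type (i), (ii) or (iii) according as $m<1$, $m=1$ or $m>1$.

\subsection{An Einstein Singularity of Type (iii)}
Let $G=SU(2)$, let $H$ be trivial, and let $\vartheta_1,\vartheta_2,\vartheta_3$ be the standard left-invariant coframe of the unit sphere. Fix $\rho_2,\rho_3>0$, and put $a_1^2=\rho$, $a_2^2=\rho+\rho_2$ and $a_3^2=\rho+\rho_3$. The metric
\begin{equation*}
g=\frac{d\rho^2}{16a_1a_2a_3}+\frac{a_2a_3}{a_1}\vartheta_1^2+\frac{a_3a_1}{a_2}\vartheta_2^2+\frac{a_1a_2}{a_3}\vartheta_3^2,\qquad\rho>0,
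\end{equation*}
is Ricci-flat \cite{BGPP}. Near $\rho=0$ we have $t\asymp\rho^{3/4}$, so with $u=0$ we find $(p_1,p_2,p_3)=(-\frac13,\frac13,\frac13)$ and $\eta=\frac13$. Thus case (iii) occurs for every $m\ge0$, even among Einstein metrics.

\end{document}
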